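\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Chaos in the resonant generalized Jaynes-Cummings model. Exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical motion of a three-level atom in two resonant standing waves, for which chaos was found numerically by Chotorlishvili and Toklikishvili. We prove that the model has a Smale horseshoe if and only if both couplings are nonzero and the two wave numbers differ. No parameter is assumed to be small. For commensurate waves the atom can follow any prescribed sequence of steps to the left and to the right. The same proof establishes chaotic walking of a two-level atom at every nonzero detuning, for all but countably many recoil frequencies.
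\end{abstract}
\maketitle

\section{Introduction}

Cavity quantum electrodynamics deals with single atoms coupled to a few modes of a resonator. When the coupling dominates the losses, the basic description is the Jaynes-Cummings (JC) model. For a cold atom the photon recoil must be kept. The internal state then determines the force on the atom, while the position determines the Rabi frequency, and this feedback can produce chaos.

A two-level atom moves regularly at zero detuning. Chaos off resonance was found by Prants, Kon'kov and Sirotkin \cite{PK,PS} and studied further in \cite{PEZ}. Argonov and Prants \cite{AP} described the resulting ``chaotic walking'' by a stochastic map, in which rapidly varying phases are replaced by random ones. Chotorlishvili and Toklikishvili \cite{CT} observed that a three-level atom can be chaotic even at zero detuning. Their evidence consists of computed trajectories, spectra, Lyapunov exponents and a correlation dimension. To our knowledge, the existing treatments of chaos in both models are numerical or perturbative. The goal of this work is to determine, with proof, all parameters for which the resonant three-level model is chaotic.

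The Hamiltonian is
\be
\hat H=\frac{\hat P^2}{2m_a}+\sum_{i=1}^2\hbar\omega_i\hat b_i^+\hat b_i+\sum_{j=1}^3E_j\hat R_{jj}
+\hbar\sum_{i=1}^2g_i\hat U_i\cos k_i\hat X, \label{H}
\ee
where $\hat R_{ij}=|i\rangle\langle j|$, $\hat U_i=\hat b_i\hat R_{3i}+\hat b_i^+\hat R_{i3}$ and $\hbar\omega_i=E_3-E_i$. We fix the values of the integrals $M_i=\hat b_i^+\hat b_i-\hat R_{ii}$ and put $m_i=\sqrt{M_i+1}$. As in \cite{CT}, the centre of mass is treated classically, and
\[
x=k_1X,\quad p=\frac{P}{\hbar k_1},\quad \tau=g_1\times\mbox{time},\quad
\alpha=\frac{\hbar k_1^2}{m_ag_1},\quad \Omega=\frac{g_2}{g_1},\quad k=\frac{k_2}{k_1}.
\]
Let $u_i$ and $C$ be the averages of $\hat U_i$ and of $\hat C=-i[\hat U_1,\hat U_2]$. They obey
\be
\begin{gathered}
\frac{dx}{d\tau}=\alpha p,\qquad \frac{dp}{d\tau}=u_1\sin x+\Omega ku_2\sin kx,\\
\frac{du_1}{d\tau}=\Omega C\cos kx,\qquad \frac{du_2}{d\tau}=-C\cos x,\qquad
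\frac{dC}{d\tau}=m_1^2u_2\cos x-\Omega m_2^2u_1\cos kx .
\end{gathered}\label{sys}
\ee
These are Eqs.~(3) of \cite{CT}. They were separated there for slow $x$, but they are closed without that assumption. The length $s$ of the vector
\[
S=(u_1/m_1,\ u_2/m_2,\ C/m_1m_2)
\]
is conserved. We call the invariant set with a given $s\in(0,1]$ a \emph{shell}.

A \emph{horseshoe} is a compact hyperbolic invariant subset of an energy level on which the flow is a suspension of the full shift on two symbols. It has positive topological entropy, and each of its trajectories has a positive Lyapunov exponent.

We say that an energy level \emph{admits all walks} if the following holds for some step $X_0>0$. For every two-sided sequence of signs $\sigma_j$ there are a solution and times $\tau_j$, with gaps between two fixed positive constants, such that
\be
|x(\tau_j)-x_j|<1,\qquad x_0=0,\qquad x_{j+1}=x_j+\sigma_jX_0. \label{walk}
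\ee

\begin{theorem}\label{main}
Let $\alpha>0$, $k>0$ and $M_1,M_2>-1$ be arbitrary.

(a) If $\Omega=0$ or $k=1$, system (\ref{sys}) is solvable by quadratures and has no horseshoe.

(b) If $\Omega\ne0$ and $k\ne1$ is rational, then every shell, with at most countably many exceptions, contains a horseshoe and energy levels that admit all walks.

(c) If $\Omega\neq0$ and $k$ is irrational, every shell contains a horseshoe.

In particular, (\ref{sys}) has a horseshoe if and only if $\Omega(k-1)\ne0$.
\end{theorem}

Part (b) includes the values $\alpha=0.01$, $\Omega=0.5$, $k=3$, $M_1=1.6$, $M_2=1.7$ used in \cite{CT}.

The closest mathematical results concern saddle-centre equilibria. The criteria of \cite{Lerman,MHO,YY} start from a given separatrix connection. Area preservation produces homoclinic orbits to the small periodic orbits around such an equilibrium \cite{BGS}. De Paulo and Salom\~ao \cite{dPS}, in an analytic and convex setting, deduce positive entropy \emph{provided} that the stable and unstable manifolds do not coincide. We adapt that argument in Lemma~\ref{tubes}. The main new step in (b) is to exclude coincidence after any number of passages (Lemma~\ref{count}). Part (c) has a different mechanism, located where both waves almost vanish.

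\section{Spin Representation. Regular Cases}

For fixed $M_1,M_2$ the internal states are spanned by $|3;M_1,M_2\rangle$, $|1;M_1+1,M_2\rangle$ and $|2;M_1,M_2+1\rangle$. In this basis $\hat U_i/m_i=|3\rangle\langle i|+|i\rangle\langle3|$. Hence $\hat U_1/m_1$, $\hat U_2/m_2$ and $\hat C/m_1m_2$ are the components of a spin 1, and its mean $S$ fills the unit ball. This rotation symmetry of resonant three-level systems is well known \cite{CS,Hioe}.

The remaining components of the density matrix, including the populations, are driven by $x(\tau)$ and do not act back on it. They are bounded, so a compact invariant set of (\ref{sys}) lifts to one of the full system with at least the same entropy.

Put $S=sn$ and
\[
b=\sqrt{m_1^2+\Omega^2m_2^2},\quad a_1=\frac{m_1}{b},\quad a_2=\frac{\Omega m_2}{b},\quad
t=\sqrt{\alpha sb}\,\tau,\quad \mu=\sqrt{\frac{b}{\alpha s}}.
\]
Then (\ref{sys}) becomes
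\be
\dot x=v,\qquad \dot v=-B'(x)\cdot n,\qquad \dot n=\mu B(x)\times n,\qquad
B=(a_1\cos x,\,a_2\cos kx,\,0), \label{spin}
\ee
with $|n|=1$ and $a_1^2+a_2^2=1$. This is an analytic Hamiltonian system with two degrees of freedom and energy $E=v^2/2+B\cdot n$. Different shells correspond to different $\mu$. We write
\[
e=B(0),\qquad \lambda=\sqrt{a_1^2+k^2a_2^2}.
\]

If $\Omega=0$ or $k=1$, then $B=e\cos x$. The projection $e\cdot n$ is conserved, $x$ obeys the pendulum equation, and the spin rotates about $e$ through the angle $\mu\int\cos x\,dt$. Such an isometric extension of a family of pendulums has zero entropy on compact invariant sets. This proves (a). From now on $a_1a_2\ne0$ and $k\ne1$.

We use three classical results for analytic Hamiltonian systems with two degrees of freedom. Transversality is understood inside an energy level, and $W^s,W^u$ denote stable and unstable manifolds.

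(H) A transverse homoclinic orbit to a hyperbolic periodic orbit gives a horseshoe, and it persists under $C^1$-small perturbations of the flow. Given two such orbits, the horseshoe can be chosen so that its symbols prescribe which one is followed on each excursion \cite{Smale,Shilnikov}.

(N1) Near a hyperbolic periodic orbit with positive multipliers, the Poincar\'e map has, in suitable analytic coordinates, the form $(y_1,y_2)\mapsto(y_1/\Lambda(I),\,\Lambda(I)y_2)$. Here $I=y_1y_2$ and $\Lambda(0)>1$ \cite{Moser56}.

(N2) Near an equilibrium with one real and one imaginary pair of nonzero eigenvalues, there are analytic canonical coordinates $(y_1,y_2,\zeta)$, $\zeta\in\mathbb R^2$, in which the Hamiltonian depends only on $y_1y_2$ and $|\zeta|^2$. Both quantities are then conserved \cite{Moser58,Russ}.

The following consequence of (N1) goes back to Conley and to Churchill and Rod \cite{CR}.

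\begin{lemma}\label{arcs}
In the coordinates (N1), let two analytic arcs $\Gamma,\Gamma'$ lie in the open quadrant $y_1,y_2>0$, except that $\Gamma$ ends on the positive $y_1$-axis and $\Gamma'$ ends on the positive $y_2$-axis. Then every sufficiently high iterate of $\Gamma$ meets $\Gamma'$ transversally at some point.
\end{lemma}

\pf Near their ends the arcs are $y_1=f(I)$ and $y_2=g(I)$, where $f,g$ are convergent series in a fractional power of $I$ and $f(0),g(0)>0$. The $N$th iterate of $\Gamma$ meets $\Gamma'$ where
\[
\ln I+N\ln\Lambda(I)-\ln f(I)-\ln g(I)=0 .
\]
For large $N$ there is a root of order $\Lambda(0)^{-N}$. The derivative of the left side at this root is $(1+o(1))/I+O(N)\ne0$. \epf

\section{Commensurate Modes. Chaotic Walking}

Let $k=l/q$ in lowest terms and $L=\pi q$. In this section we also allow $k=0$, with $q=1$. We have
\[
B(x+L)=DB(x),\qquad D={\rm diag}\big((-1)^q,(-1)^l,(-1)^{q+l}\big).
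\]
Here $D$ is a rotation, $D^2=1$ and $De\ne e$. System (\ref{spin}) has the symmetries
\be
(x,v,n)\mapsto(x+L,v,Dn),\qquad (x,v,n)\mapsto(-x,-v,n). \label{sym}
\ee

Since $B'(0)=0$, the point $(0,0,e)$ is an equilibrium of energy 1 with eigenvalues $\pm\lambda$, $\pm i\mu$. The real eigenvectors lie in the $(x,v)$-plane. We first study the level $E=1$ and then lower the energy.

\subsection{Passage through an antinode}

On the level $E=1$,
\be
v^2=|n-B|^2+(1-|B|^2),\qquad 1-|B|^2=a_1^2\sin^2x+a_2^2\sin^2kx. \label{v}
\ee
For motion to the right this gives $v\ge c|x|$ on $|x|\le L/2$, with $c>0$. We can therefore use $x$ as time:
\be
\frac{dn}{dx}=\frac{\mu}{v}\,B\times n. \label{nx}
\ee
The only singular point on this interval is $(x,n)=(0,e)$. Also $|B\times n|\le|B-n|\le v$, so
\be
|dn/dx|\le\mu. \label{lip}
\ee

Let $n_*(x)$ be the incoming separatrix of the equilibrium for $x<0$ and the outgoing one for $x>0$. The eigenvalues $\pm\lambda$ are separated in real part from $\pm i\mu$, also for complex $\mu$ near the real axis. By the strong stable manifold theorem, $n_*$ is analytic in $(x,\mu)$ on each side, up to and including $x=0$ and $\mu=0$. Moreover,
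\[
n_*=e+O(x^2),\qquad B=e+O(x^2),\qquad v_*=\lambda|x|+O(x^2).
\]

Define a map $T$ of the unit sphere by
\[
T:\ n(-L/2)\mapsto Dn(L/2),
\]
and let $z_*=n_*(-L/2)$, $Tz_*=Dn_*(L/2)$. By (\ref{sym}), the iterates of $T$ describe successive passages through the points $x=jL$. Away from $z_*$ this is a Poincar\'e map, so it is analytic and preserves oriented area.

The variational equation of (\ref{nx}), for a vector $\eta\perp n$, is
\be
\frac{d\eta}{dx}=\frac\mu v\,B\times\eta+\frac{\mu}{v^3}\,\big((B-n)\cdot\eta\big)\,B\times n. \label{var}
\ee
Along $n_*$ its right side is $(\mu/\lambda|x|)\,e\times\eta$ plus a term that is analytic on each side up to $x=0$. This is a regular singular point with exponents $0,\pm i\mu/\lambda$, no two of which differ by a nonzero integer. Let $R(\theta)$ denote rotation about $e$. The Frobenius solutions are analytic in $\mu$ and have the form
\be
\eta(x)=(1+O(x))\,R\Big(\pm\frac\mu\lambda\ln(2\lambda|x|)\Big)w_\pm,\qquad \pm x>0,\quad w_\pm\perp e. \label{frob}
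\ee
Define $A_\pm$ by $A_-\eta(-L/2)=w_-$ and $A_+D\eta(L/2)=w_+$. These linear maps, from the tangent planes at $z_*$ and $Tz_*$ to $e^\perp$, preserve oriented area and are analytic in $\mu$. We apply them to chords by first projecting on the tangent plane.

\begin{lemma}\label{pass}
The map $T$ is jointly continuous in $(z,\mu)$. Uniformly for bounded $\mu\ge0$,
\be
Tz-Tz_*=D(z-z_*)+O\big(\mu|z-z_*|\,(1+\big|\ln|z-z_*|\big|)\big), \label{small}
\ee
and, as $z\to z_*$,
\be
A_+(Tz-Tz_*)=R(-\kappa\ln|w|)\,w+o(|w|),\qquad w=A_-(z-z_*),\quad \kappa=2\mu/\lambda. \label{twist}
\ee
\end{lemma}

\pf Let $n(-L/2)=z\ne z_*$ and $r=n-n_*$. Then
\[
\frac{dr}{dx}=\frac\mu v\,e\times r+\mu\left[\frac{(B-e)\times r}{v}+\Big(\frac1v-\frac1{v_*}\Big)B\times n_*\right].
\]
By (\ref{v}), $|v-v_*|\le|r|$. Since $v,v_*\ge c|x|$ and $B\times n_*=O(x^2)$, the bracket is $O(|r|)$. The first term does not change $|r|$. Hence the solution avoids the singular point, and $|r(x)|$ is comparable to $d=|r(0)|$, with $|r(x)|=d(1+O(x))$. This gives continuity at $z_*$.

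Put $\varrho=\sqrt{d^2+\lambda^2x^2}$. From (\ref{v}) we get $v-\varrho=O(d|x|+x^2)=O(\varrho|x|)$, so $1/v=1/\varrho+O(1)$. Integration in the rotating frame gives
\be
r(x)=R(\theta(x))\,r(0)+O(\mu d|x|),\qquad \theta(x)=\frac\mu\lambda\,{\rm arsinh}\frac{\lambda x}{d}. \label{r}
\ee
Taking $x=\pm L/2$ we obtain (\ref{small}).

For fixed $x\ne0$, $r(x)$ agrees up to $O(d^2)$ with the solution (\ref{frob}) for which $w_-=A_-(z-z_*)$ and $w_+=A_+(Tz-Tz_*)$. Compare (\ref{frob}) with (\ref{r}), letting first $d\to0$ and then $x\to0$. The result is
\be
w_\pm=R\Big(\mp\frac\mu\lambda\ln d\Big)r(0)+o(d),\qquad |w_\pm|=d\,(1+o(1)), \label{wd}
\ee
which gives (\ref{twist}). \epf

\subsection{Exceptional shells}

Let $Z_m$ be the set of $\mu>0$ for which $z_*$ has least period $m$ under $T$. For such $\mu$ the outgoing separatrix ends at the equilibrium at $x=mL$. As in \cite{Lerman,MHO}, this connection has a scattering matrix
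\[
Q=A_-\circ dT^{m-1}(Tz_*)\circ A_+^{-1},\qquad \det Q=1 .
\]
We call $\mu$ \emph{exceptional} if it belongs to some $Z_m$ and $Q$ is a rotation.

\begin{lemma}\label{count}
There are at most countably many exceptional values of $\mu$.
\end{lemma}

\pf If every $Z_m$ is countable, we are done. Otherwise take the least $m$ for which $Z_m$ is uncountable. The set $Z_1\cup\dots\cup Z_{m-1}$ is countable, and it is closed in $(0,\infty)$ by continuity of $T$. On each interval of its complement, $T^mz_*-z_*$ is analytic in $\mu$. Hence one of these intervals, $J$, lies entirely in $Z_m$.

\emph{Step 1: $J=(0,\infty)$.} Suppose that $J$ has an endpoint $\mu_0\in Z_j$, $j<m$. By continuity $m=jN$ with $N\ge2$. The vector $a(\mu)=A_-(T^jz_*-z_*)$ is analytic near $\mu_0$. It vanishes at $\mu_0$ but not at nearby points of $J$. So $a/|a|$ tends to a unit vector $a_0$ as $\mu\to\mu_0$ in $J$.

In this limit $-\kappa\ln|a|\to\infty$ continuously. For any angle $\psi$ we can therefore choose a sequence $\mu\to\mu_0$ in $J$ on which $-\kappa\ln|a|\equiv\psi \pmod{2\pi}$. By (\ref{twist}) and induction on $i$, the vectors $A_-(T^{ji}z_*-z_*)/|a|$ converge along this sequence. Their limits satisfy
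\be
w_0=0,\qquad w_{i+1}=a_0+Q\,R(\psi-\kappa\ln|w_i|)\,w_i . \label{rec}
\ee
Here $Q$ and $\kappa$ are taken at $\mu_0$, and the last term is zero if $w_i=0$. Since $J\subset Z_m$, we have $w_N(\psi)=0$ for every $\psi$.

Each $w_i(\psi)$ is a closed Lipschitz curve in the plane. Consider its doubled oriented area ${\cal A}_i=\oint w_i\wedge dw_i$. Neither translation nor $Q$ changes this quantity. For $\tilde w=R(\psi-\kappa\ln|w|)w$ we have, almost everywhere,
\[
\tilde w\wedge d\tilde w=w\wedge dw+|w|^2d\psi-\frac\kappa2\,d|w|^2 .
\]
Consequently
\be
{\cal A}_{i+1}={\cal A}_i+\int_0^{2\pi}|w_i|^2d\psi . \label{area}
\ee
As $w_1=a_0$, this gives ${\cal A}_N\ge2\pi$, which contradicts $w_N\equiv0$.

\emph{Step 2: $m=2$.} By Step 1 we may let $\mu\to0$. By (\ref{lip}), $z_*\to e$ and $T^mz_*\to D^me$, so $m$ is even. Suppose that $m>2$. The vector $\tilde a=T^2z_*-z_*$ is analytic at $\mu=0$, vanishes there, and is nonzero for $\mu>0$. Thus $|\tilde a|$ has the order of a power of $\mu$, and $\mu\ln|\tilde a|\to0$.

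Near $De$ we have $T=D+O(\mu)$ in the $C^1$ norm. Together with (\ref{small}) this gives, by induction on $i$,
\[
T^{2i}z_*-z_*=i\,\tilde a+o(|\tilde a|).
\]
For $i=m/2$ this contradicts $T^mz_*=z_*$.

\emph{Step 3: $Q$ is a rotation only at isolated $\mu$.} Now the separatrix runs from $x=0$ to $x=2L$ for every $\mu$. Let $\eta$ be the solution of (\ref{var}) along it with $w_+=w$. By (\ref{var}) and (\ref{frob}),
\be
|Qw|^2-|w|^2=2\mu\int_0^{2L}\frac{\big((B-n)\cdot\eta\big)\big((B\times n)\cdot\eta\big)}{v^3}\,dx. \label{Qw}
\ee
The integrand is bounded uniformly for small $\mu$. Indeed, near each end $B-n$ vanishes to second order and $v$ to first order. Elsewhere $v$ stays away from zero, because $B\cdot e<1$ on $(0,2L)$.

As $\mu\to0$, we have $n\to e$ and $\eta\to w$ pointwise. Take $w=(-a_2,a_1,1)$. Then
\[
(B-e)\cdot w=-(B\times e)\cdot w=a_1a_2(\cos kx-\cos x),
\]
and therefore
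\be
\lim_{\mu\to0}\frac{|Qw|^2-|w|^2}{2\mu}
=-a_1^2a_2^2\int_0^{2L}\frac{(\cos kx-\cos x)^2}{[2(1-B\cdot e)]^{3/2}}\,dx<0. \label{neg}
\ee
So the analytic matrix function $Q^{\sf T}Q-1$ is not identically zero, and its zeros are isolated. \epf

The right side of (\ref{neg}) vanishes in the regular cases of Theorem~\ref{main}(a), as it must.

\subsection{Energies below the barrier}

Let $E=1-h$ with small $h>0$. This level contains the periodic orbits
\[
\gamma_j:\qquad x=jL,\quad v=0,\quad n\cdot D^je=1-h .
\]
They describe Rabi oscillations of an atom at rest in a common antinode.

\begin{lemma}\label{tubes}
If $\mu$ is not exceptional, there are arbitrarily small $h>0$ for which $W^u(\gamma_0)$ meets $W^s(\gamma_{2m})$ transversally, for some $m\ge1$.
\end{lemma}

\pf Apply (N2) at $(0,0,e)$. After constant rescalings, the linear parts of the coordinates are $y_1=v-\lambda x$, $y_2=v+\lambda x$ and the projection $\zeta$ of $n$ on $e^\perp$. Then
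\[
E=1+\tfrac12\big(y_1y_2-|\zeta|^2\big)+\dots
\]
The orbit $\gamma_0$ is $y_1=y_2=0$, $|\zeta|=\rho_h$, where $\rho_h^2=2h+O(h^2)$. It is hyperbolic with positive multipliers.

A trajectory that arrives from the left has $y_1>0$. It leaves to the right exactly when $y_2>0$, that is, when $|\zeta|>\rho_h$. Trajectories that start at $x=-L/2$ away from $z_*$ reach $x=L/2$ by continuity from $h=0$. So the passage map is now an analytic area-preserving diffeomorphism
\[
T_h:\ \mathbb S^2\setminus\Delta^s\to \mathbb S^2\setminus\Delta^u .
\]
Here $\Delta^s$ and $\Delta^u$ are the small closed discs given by $|\zeta|\le\rho_h$. They have equal areas. Their boundaries are analytic curves, the traces of $W^s(\gamma_0)$ and $W^u(\gamma_0)$.

At $h=0$ the conserved quantity $|\zeta|$, evaluated at $x=0$, equals $d+O(d^2)$. By (\ref{wd}) the rescaled discs therefore converge to ellipses as $h\to0$:
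\be
\frac{\Delta^s-z_*}{\sqrt{2h}}\to\{|A_-r|\le1\},\qquad
\frac{\Delta^u-Tz_*}{\sqrt{2h}}\to\{|A_+r|\le1\}. \label{ell}
\ee

The discs $\Delta^u,T_h\Delta^u,\dots$ are defined until one of them meets $\Delta^s$. They are pairwise disjoint, since $T_h$ is injective and its image misses $\Delta^u$. The sphere has finite area, so there is a first $m=m(h)$ for which $\Delta'=T_h^{m-1}\Delta^u$ meets $\Delta^s$.

Suppose that $\Delta'=\Delta^s$ for all small $h$. Disjointness of closed discs and overlap of their interiors are open conditions. So $m(h)$ is locally constant, and hence constant. Letting $h\to0$, we see that $z_*$ has some least period $j\le m$, since otherwise the first $m$ discs would shrink to points different from $z_*$. By (\ref{ell}), the rescaled discs $T_h^{j-1}\Delta^u$ and $\Delta^s$ tend to concentric ellipses. They overlap for small $h$, so $j=m$. The two ellipses then coincide, which means that $Q$ is a rotation. This contradicts the choice of $\mu$.

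Thus $\Delta'\ne\Delta^s$ for arbitrarily small $h$. The two discs have the same small area, so neither contains the boundary of the other. Since the discs meet, their boundaries meet, and by analyticity they do so in finitely many points. We obtain an arc of $\partial\Delta'$ outside $\Delta^s$ that ends on $\partial\Delta^s$. We also obtain an arc of $\partial\Delta^s$ outside $\Delta'$ that ends on $\partial\Delta'$.

Place the first arc on the section $x=(m-\frac12)L$. It lies in $W^u(\gamma_0)$ and ends on $W^s(\gamma_m)$. Pull back a short end piece of the second arc by $T_h^{m-1}$, and place it on $x=(m+\frac12)L$ by (\ref{sym}). It lies in $W^s(\gamma_{2m})$, outside $\Delta^u$, and ends on $W^u(\gamma_m)$. Carried by the flow to a neighbourhood of $\gamma_m$, both arcs lie in the region $y_1,y_2>0$. Lemma~\ref{arcs} gives the transverse intersection. \epf

We can now prove Theorem~\ref{main}(b). The reflection in (\ref{sym}) gives a second transverse connection, from $\gamma_0$ to $\gamma_{-2m}$. Consider $x$ modulo $X_0=2mL$. The two connections become transverse homoclinic orbits of $\gamma_0$ with winding numbers $+1$ and $-1$. By (H) they can be followed in any order, which gives (\ref{walk}). The sequences made of the blocks $(+,-)$ and $(-,+)$ give a horseshoe with bounded $x$ on the line. By Lemma~\ref{count} this holds for all but countably many $\mu$, and hence for all but countably many $s$.

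\section{Incommensurate Modes. Motion near a Node}

Let $k$ be irrational and fix any $\mu>0$. The translates of $B$ approximate every field
\[
\tilde B(x)=\big(a_1\sin(x+\delta_1),\,a_2\sin(kx+\delta_2),\,0\big),
\]
uniformly together with any finite number of derivatives. By the persistence in (H), it is enough to find a transverse homoclinic orbit for one pair of phases. We choose phases for which the nodes almost coincide. This creates a small parameter, whatever the value of $\mu$.

\subsection{Rescaled equations}

Let $\tan\delta_1=\ell$ and $\tan\delta_2=k\ell$, with $\ell,\delta_1,\delta_2$ small and positive. Then
\[
\tilde B=F+\ell F',\qquad F(x)=(a_1\cos\delta_1\sin x,\ a_2\cos\delta_2\sin kx,\ 0).
\]
Choose a right-handed orthonormal frame with $e_1$ along $F'(0)$ and $e_2$ in the plane of the field. Since $F$ is odd, a suitable sign of $e_2$ gives
\[
\tilde B\cdot e_1=c_1(\ell+x)+O(\ell x^2+|x|^3),\qquad
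\tilde B\cdot e_2=-c_2\Big(\frac{\ell x^2}2+\frac{x^3}6\Big)+O(\ell x^4+|x|^5).
\]
As $\ell\to0$, we have $c_1\to\lambda$ and $c_2\to|a_1a_2k(1-k^2)|/\lambda>0$.

Write $n=n_\parallel e_1+\sqrt{1-n_\parallel^2}\,(e_2\cos\varphi+e_3\sin\varphi)$ and put
\[
x=\ell\xi,\quad n_\parallel=\frac{c_2\ell^2}{c_1}Y,\quad \tilde t=\sqrt{c_2\ell}\;t,\quad
\varepsilon=\mu c_1\sqrt{\frac{\ell}{c_2}},\quad G(\xi)=\frac{\xi^2}2+\frac{\xi^3}6 .
\]
By varying $\ell$ we obtain every small $\varepsilon>0$. With a dot now denoting $d/d\tilde t$ and $P=\dot\xi$, the equations on bounded sets are
\be
\begin{gathered}
\dot P=-Y+G'(\xi)\cos\varphi+O(\ell^2),\qquad \dot\varphi=\varepsilon\big(1+\xi+O(\ell^2)\big),\\
\dot Y=-\varepsilon\big(G(\xi)+O(\ell^2\xi^2)\big)\sin\varphi .
\end{gathered}\label{node}
\ee
We work on the level
\be
\frac{E}{c_2\ell^3}=\frac{P^2}2+(1+\xi)Y-G(\xi)\cos\varphi+O(\ell^2)=0. \label{lev}
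\ee

Since $\tilde B(0)$ and $\tilde B'(0)$ are both parallel to $e_1$, this level contains the exact periodic orbit
\[
\gamma:\qquad \xi=P=Y=0,\quad \dot\varphi=\varepsilon .
\]
Let $z=(\xi,P)$. At $Y=0$ the exact energy is quadratically small in $z$, so on our level $Y=O(|z|^2)$ near $\gamma$. Using $\varphi$ as time, we get
\be
\varepsilon\frac{dz}{d\varphi}=\begin{pmatrix}0&1\\ \cos\varphi&0\end{pmatrix}z+{\cal N}(z,\varphi),\qquad
{\cal N}=O(|z|^2),\quad \partial_z{\cal N}=O(|z|), \label{mat}
\ee
uniformly in $\varepsilon$. The linear part is exactly a Mathieu equation, because $\tilde B(0)=c_1\ell e_1$ and $\tilde B''(0)\cdot e_2=-c_2\ell$ hold exactly.

The splitting computed below is an adiabatic Melnikov integral in the sense of \cite{Palmer,Wiggins}. However, the frozen equilibrium $z=0$ is a saddle during only half of the period. We must therefore first control $W^u(\gamma)$ through the other half.

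\subsection{The unstable manifold}

\begin{lemma}\label{unst}
Fix a sufficiently small $\rho>0$. Along some sequence $\varepsilon\to0$, the orbit $\gamma$ is hyperbolic with positive multipliers, and $W^u(\gamma)$ contains a continuous one-parameter family of trajectories with the following properties. At $\varphi=-1$, $|z|$ is exponentially small in $1/\varepsilon$. After that, $\xi<0$ and $\varepsilon\,d\ln|\xi|/d\varphi\ge1/3$ until $\xi=-\rho$. The phase $\varphi_e$ at that moment varies continuously in $[-\frac12,\frac12]$ and equals $\mp\frac12$ at the two ends of the family.
\end{lemma}

\pf We begin with the linear part of (\ref{mat}). The letter $K$ denotes bounds of size $e^{o(1)/\varepsilon}$, which may change from line to line. Put
\[
\vartheta(\varphi)=\int_0^\varphi\sqrt{\max(\cos\varphi',0)}\,d\varphi' .
\]
Let $z^u=(\xi^u,P^u)$ be the solution with $P^u(-\pi/2)=0$ and $\xi^u(0)=1$. On $[-\pi/2,\pi/2]$ the ratio $\chi=P^u/\xi^u$ satisfies $\varepsilon\,d\chi/d\varphi=\cos\varphi-\chi^2$. Hence $0\le\chi\le1$, and $\chi\to\sqrt{\cos\varphi}$ locally uniformly inside the interval. It follows that $\varepsilon\ln|z^u|\to\vartheta$ uniformly there.

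Between any two points of $[\pi/2,3\pi/2]$ the norm of the propagator is at most $K$. To see this, fix $\delta>0$. The two end intervals of length $\delta$ contribute at most $e^{2\delta/\varepsilon}$. On the rest, $P^2+|\cos\varphi|\xi^2$ changes by a factor bounded in terms of $\delta$ alone. Now let $\varepsilon\to0$ and then $\delta\to0$.

By Sturm comparison, the number of zeros of $\xi^u$ on this interval tends to infinity as $\varepsilon\to0$. The polar angle of $z^u(3\pi/2)$ is thus continuous and unbounded in $\varepsilon$. We can choose a sequence $\varepsilon\to0$ for which $z^u(3\pi/2)=\Lambda z^u(-\pi/2)$ with $\Lambda>0$. Then $z^u$ is a Floquet solution, and on bounded intervals
\be
|z^u(\varphi)|=\exp\frac{\vartheta(\varphi)+o(1)}{\varepsilon}. \label{floq}
\ee
In particular $\Lambda\to\infty$, so $\gamma$ is hyperbolic. For all $\varphi'\le\varphi$ we also obtain
\be
|z^u(\varphi')|\le K|z^u(\varphi)|,\qquad \int_{-\infty}^\varphi|z^u|\,d\varphi'\le K|z^u(\varphi)|. \label{mono}
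\ee

The second Floquet solution is $z^s(\varphi)=(\xi^u(-\varphi),-P^u(-\varphi))$. The Wronskian of the pair is $-2\chi(0)\to-2$. The product $|z^u||z^s|$ is periodic, and by (\ref{floq}) it is at most $K$, since $\vartheta$ is odd. Expressing the propagator $\Phi$ through $z^u$ and $z^s$ and using (\ref{mono}), we find
\be
\|\Phi(\varphi,\varphi')\|\le K\,\frac{|z^u(\varphi)|}{|z^u(\varphi')|},\qquad \varphi'\le\varphi. \label{prop}
\ee

For $\varphi\le-1$ and $a>0$ consider the equation
\[
z(\varphi)=-a\,z^u(\varphi)+\frac1\varepsilon\int_{-\infty}^{\varphi}\Phi(\varphi,\varphi')\,{\cal N}(z(\varphi'),\varphi')\,d\varphi'
\]
on the ball of radius $2a$ in the norm $\sup|z|/|z^u|$. By (\ref{mono}) and (\ref{prop}), the integral term has Lipschitz constant at most $Ka|z^u(-1)|$. This tends to zero uniformly in the range
\[
0<a|z^u(-1)|\le e^{-1/(10\varepsilon)} .
\]
The contraction principle gives solutions $z=-a\,(z^u+o(|z^u|))$. They depend continuously on $a$ and lie in $W^u(\gamma)$. At $\varphi=-1$ they have $\xi<0$ and $P/\xi=\sqrt{\cos1}+o(1)$.

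Continue them for $\varphi\in[-1,1]$ while $|\xi|\le\rho$. As long as $\chi=P/\xi$ lies in $[\frac12,2]$, we have
\[
\varepsilon\frac{d\chi}{d\varphi}=\cos\varphi-\chi^2+O(\rho),\qquad
\varepsilon\frac{d\ln|\xi|}{d\varphi}=\chi+O(\rho).
\]
Since $\cos1>\frac12$, the ratio cannot leave $[\frac12,2]$, and the second expression lies in $[\frac13,3]$. So the line $\xi=-\rho$ is crossed transversally. For the largest $a$ this happens at $\varphi_e\le-1+\frac3{10}+o(1)<-\frac12$. For small enough $a$ it does not happen before $\varphi=1$. A suitable intermediate interval of $a$ gives the required family. \epf

\subsection{Splitting of the separatrices}

Along the family of Lemma~\ref{unst}, $Y$ is exponentially small at $\varphi=-1$, and $dY/d\varphi=O(\xi^2)$. Hence $Y=O(\varepsilon)$ when $\xi=-\rho$. Measure $\tilde t$ from that moment. By (\ref{node}) and (\ref{lev}), on bounded time intervals the trajectories converge, uniformly in $\varphi_e$, to the separatrix
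\[
P^2=2G(\xi)\cos\varphi_e,\qquad -3\le\xi<0,\qquad \varphi=\varphi_e,\qquad Y=0 .
\]
This separatrix reaches $P=0$ transversally at $\xi=-3$. Therefore our trajectories reach the section $\Pi=\{P=0,\ \xi\approx-3\}$ in bounded time, with $\varphi=\varphi_e+O(\varepsilon)$. Since $G'(-3)\ne0$, the variables $(\varphi,Y)$ are coordinates on $\Pi$.

We integrate the last equation of (\ref{node}) up to $\Pi$. The exponential decay of $|\xi|$ backwards in time justifies passing to the limit in the integral. Using
\[
\int_{-3}^0\sqrt{G(\xi)/2}\;d\xi=\frac65,
\]
we find that $W^u(\gamma)\cap\Pi$ contains an arc, running from $\varphi=-\frac12+o(1)$ to $\varphi=\frac12+o(1)$, on which
\be
Y=-\frac{6\varepsilon}5\left(\frac{\sin\varphi}{\sqrt{\cos\varphi}}+o(1)\right). \label{split}
\ee

The field lies in a plane, so the exact system is reversible under $(\tilde t,P,\varphi)\mapsto(-\tilde t,-P,-\varphi)$. Hence $W^s(\gamma)\cap\Pi$ contains the mirror image of this arc, which is given by (\ref{split}) with the opposite sign.

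In the coordinates $(\varphi,Y/\varepsilon)$ the two arcs are uniformly close to two graphs that cross once, and the ends of each arc stay away from the other arc. The arcs are analytic. They cannot share a subarc, because the coincidence would continue to an end of one of them. So they have finitely many intersections, and at one of these each arc passes from one side of the other to the opposite side.

Carry this crossing forwards and backwards to a neighbourhood of $\gamma$. Since both sides are available, we can select half-arcs of $W^u(\gamma)$ and $W^s(\gamma)$ that lie in the quadrant required by Lemma~\ref{arcs}. We obtain a transverse homoclinic orbit for $\tilde B$, and hence for all sufficiently close translates of $B$. By (H), this proves Theorem~\ref{main}(c).

\section{Kinetic Description}

In \cite{CT} the passage to a statistical description rests on the assumption that the atomic coordinate is a Wiener process. For commensurate modes we can now derive such a law, on large scales, for a particular ensemble of solutions of (\ref{sys}).

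Take the horseshoe of Section III, with $x$ considered modulo $X_0$, and give the signs $\sigma_j$ independent equiprobable values. The duration of one excursion is a bounded positive function of the sequence. By the ergodic theorem, $\tau_j/j$ tends almost surely to a constant $\bar\tau>0$. Between $\tau_j$ and $\tau_{j+1}$ the atom stays within a bounded distance of the simple random walk $x_j$ in (\ref{walk}). Donsker's theorem and the random time change theorem \cite{Bill} then give the weak convergence
\be
\frac{x(N\tau)}{\sqrt N}\ \Longrightarrow\ \frac{X_0}{\sqrt{\bar\tau}}\,{\cal W}(\tau),\qquad N\to\infty, \label{wiener}
\ee
where ${\cal W}$ is the standard Wiener process. The only randomness here is in the initial condition.

The same conclusions hold for a detuned two-level atom. Its equations, in the notation of \cite{AP}, are
\[
\dot x=\omega_rp,\quad \dot p=-u\sin x,\quad \dot u=\Delta v,\quad
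\dot v=-\Delta u+2z\cos x,\quad \dot z=-2v\cos x,
\]
where $(u,v,z)$ is the unit Bloch vector. Put $n=-(u,z,v)$ and $b=\sqrt{4+\Delta^2}$. After rescaling time we obtain (\ref{spin}) with
\[
k=0,\qquad a_1=2/b,\qquad a_2=\Delta/b,\qquad \mu=\sqrt{2b/\omega_r}.
\]
Section III covers $k=0$, so we have also proved the following.

\begin{theorem}
For every detuning $\Delta\ne0$ and all but countably many recoil frequencies $\omega_r>0$, the two-level model has a horseshoe and energy levels that admit all walks. These levels carry ensembles that obey (\ref{wiener}).
\end{theorem}

\section{Conclusions}

The semiclassical generalized JC model at zero detuning has a horseshoe exactly when both modes are coupled to the atom and their wave numbers differ. This holds for every recoil parameter and all excitation numbers. The reason is visible in (\ref{spin}): the second mode acts on the spin as a detuning that depends on position. The motion is integrable when the field $B(x)$ keeps a fixed axis, and a horseshoe appears in every other case.

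Two questions remain open. For rational $k$ we have not shown that the countable set of possible exceptional shells is empty. Also, horseshoes have zero phase volume. Our results therefore do not estimate the size of the chaotic region seen numerically in \cite{CT}, and (\ref{wiener}) is not asserted for ensembles with a smooth density.

\end{document}
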